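\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\overline{U}}

\title{A short proof of \(C^{7/9}\) cusp formation for the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kim, Koo, Kwon and Shim on the formation of \(C^{7/9}\) cusps in the Novikov equation. Along characteristics, the fourth root of the Jacobian is governed by a linear system with bounded coefficients. The transport law for the momentum then shows, after one integration in space, that this root develops a single quadratic zero. The result is a two-sided pointwise bound on the slope, from which the H\"older exponent and the blow-up rates follow. The proof uses no modulation, no bootstrap argument, and no estimates for higher derivatives of the solution. It applies to a larger class of data, and it improves the bound on the blow-up time from \(O(\ve^{11/6})\) to \(O(\ve^2)\).
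\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{subequations}\label{Nov}
\begin{align}
& v_t-v_{xxt}+4v^2v_x=3vv_xv_{xx}+v^2v_{xxx},\quad x\in\RR,\ t>-\ve, \label{Nov1}\\
& v(x,-\ve)=v_0(x),
\end{align}
\end{subequations}
with \(\ve>0\) small. Equation \eqref{Nov1} is Novikov's integrable cubic analogue of the Camassa--Holm equation \cite{HW,Nov}. It is locally well posed in \(H^s(\RR)\) for \(s>\frac32\) \cite{HH,WY}. Its solutions stay bounded, but their slope can become infinite in finite time \cite{CGLQ,JN}.

Kim, Koo, Kwon and Shim \cite{KKKS} determined the regularity at this first singularity for a class of data with minimal slope \(-4/\ve\). They proved that blow-up occurs at a single point, at a time \(T_*=O(\ve^{11/6})\). The local \(C^{7/9}\) seminorms remain bounded, while for \(\alpha>\frac79\) the \(C^\alpha\) seminorm near that point grows like \((T_*-t)^{-(9\alpha-7)/2}\). Their proof follows the modulated self-similar method of \cite{BSV,KKY}. It uses three modulation parameters and six bootstrap bounds on derivatives up to order four, which are closed by weighted maximum principles and a set of inequalities for the profile. Kim, Kwon and Shim \cite{KKS} have since developed this scheme into a general framework.

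We prove the same theorem, under weaker hypotheses, from two applications of Gr\"onwall's inequality and one exact identity. We do not track the distance of the solution from a self-similar profile. That estimate is a tool in \cite{KKKS} and is not part of the main theorem there.

Our proof works along characteristics, and most of its ingredients are known. Characteristic variables for \eqref{Nov1} were used in \cite{CCL} to construct conservative solutions. The generic singularities of those solutions are studied in \cite{CCCS,HLY,KR}, and the practice of reading a cusp exponent from the degeneracy of the characteristic map comes from such work. For the Euler equations, characteristics replace self-similar variables in \cite{NSV}. Taking a root of the Jacobian to remove the Riccati nonlinearity is a device used by Lenells \cite{Len} for the Hunter--Saxton equation, and by Lee \cite{Lee} and Preston \cite{Pre} for equations of Camassa--Holm type. The control of the nonlocal terms through \(\|v_x\|_{L^4}\) is found in \cite{CGLQ,CCL}. The link between breakdown and sign changes of the momentum goes back to McKean \cite{McK}; see also \cite{JN,Pre}.

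Two recent papers are especially close to ours. Kim and Kwon \cite{KK} derive the \(C^{3/5}\) cusp of the Camassa--Holm equation from a quadratic zero of the inverse slope. There the nondegeneracy of the zero is a hypothesis, which is checked for concrete data through the self-similar analysis of \cite{KKY}. They also treat the explicitly solvable generalized Hunter--Saxton family, one member of which has the exponent \(\frac79\). Liu, Luo and Yin \cite{LLY} prove that Novikov solutions can first break only on characteristics issuing from zeros of the initial momentum. They use the variable \(w\) of \eqref{vars} below, and they ask how the momentum determines the H\"older exponent. The step we add is Lemma~\ref{lem:key}, in which the momentum yields the quadratic nondegeneracy directly, with constants uniform in \(t\) and \(\ve\). The only result we use without proof is the standard local theory, stated in Lemma~\ref{lem:local}.

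\subsection{Reformulation along characteristics}

Let \(v_0\in H^5(\RR)\), and let \(v\) be the solution of \eqref{Nov} on its maximal interval \([-\ve,T_*)\). In terms of the momentum \(m:=v-v_{xx}\), equation \eqref{Nov1} reads
\begin{equation}\label{m-eq}
m_t+v^2m_x+3vv_xm=0 .
\end{equation}
Thus \(vm_t+(v^3m)_x=0\). Since \(\int vm_t\,dx=\frac12\frac{d}{dt}\|v\|_{H^1}^2\), we get
\begin{equation}\label{H1}
\|v(\cdot,t)\|_{L^\infty}\le\|v(\cdot,t)\|_{H^1}=\|v_0\|_{H^1}.
\end{equation}
Another form of \eqref{Nov1} is \((1-\partial_x^2)(v_t+v^2v_x)=-(v^3+\frac32vv_x^2)_x-\frac12v_x^3\). Put
\[
K(x):=\tfrac12e^{-|x|},\qquad P:=K*\big(v^3+\tfrac32vv_x^2\big),\qquad Q:=\tfrac12K*v_x^3 .
\]
Inverting \(1-\partial_x^2\), and then differentiating with the help of \(P_{xx}=P-v^3-\frac32vv_x^2\), we find
\begin{subequations}\label{nonlocal}
\begin{align}
v_t+v^2v_x&=G:=-P_x-Q,\\
v_{xt}+v^2v_{xx}+\tfrac12vv_x^2&=F:=v^3-P-Q_x. \label{slope}
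\end{align}
\end{subequations}

Define the flow by \(X_t(a,t)=v^2(X(a,t),t)\) and \(X(a,-\ve)=a\). Then \(X_{at}=2(vv_x)(X,t)X_a\), so \(X(\cdot,t)\) is an increasing diffeomorphism of \(\RR\) for each \(t<T_*\). Our unknowns are the following functions of \((a,t)\):
\begin{equation}\label{vars}
V:=v(X,t),\qquad r:=X_a^{1/4}>0,\qquad w:=r\,v_x(X,t).
\end{equation}
By \eqref{nonlocal}, they satisfy
\begin{equation}\label{ODE}
V_t=G(X,t),\qquad r_t=\tfrac12Vw,\qquad w_t=F(X,t)\,r,\qquad (V,r,w)\big|_{t=-\ve}=(v_0,1,v_0').
\end{equation}
The exponent \(\frac14\) is the one that cancels the term \(\frac12vv_x^2\) of \eqref{slope}. Finally, \eqref{m-eq} shows that \(m(X,t)r^6\) does not depend on time:
\begin{equation}\label{mom}
m(X,t)\,r^6=m_0:=v_0-v_0''.
\end{equation}

\subsection{Assumptions on the initial data}

Fix any \(A\ge1\), and set
\[
\ell:=\ve^{9/2},\qquad I:=[-\ell/A,\ \ell/A].
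\]
We consider data \(v_0\in H^5(\RR)\) such that
\begin{subequations}\label{data}
\begin{align}
&\|v_0\|_{H^1}\le A,\qquad v_0(0)=\tfrac12,\qquad v_0'(0)=-4\ve^{-1}, \label{data-a}\\
&|v_0'(x)|\le\min\{4\ve^{-1},\ A|x|^{-2/9}\}\quad\text{for }x\ne0, \label{data-b}\\
&A^{-1}\le\ve^{10}v_0'''(x)\le A\quad\text{for }x\in I, \label{data-c}\\
&\ve v_0'(x)\ge-4+A^{-3}\quad\text{for }x\notin I. \label{data-d}
\end{align}
\end{subequations}
In particular, the initial slope has a unique, nondegenerate global minimum at the origin, and \(v_0''(0)=0\). All data admitted in \cite{KKKS} satisfy \eqref{data} with one and the same \(A\); this is checked in Lemma~\ref{lem:data}.

\subsection{Main result}

For \(\Omega\subset\RR\), let \([f]_{C^\alpha(\Omega)}\) be the supremum of \(|f(x)-f(x')|/|x-x'|^\alpha\) over distinct \(x,x'\in\Omega\).

\begin{theorem}\label{main}
For every \(A\ge1\) there are \(\ve_0,C>0\) with the following property. If \(0<\ve<\ve_0\) and \(v_0\in H^5(\RR)\) satisfies \eqref{data}, then \eqref{Nov} has a unique maximal solution
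\[
v\in C([-\ve,T_*);H^5(\RR))\cap C^1([-\ve,T_*);H^4(\RR)),
\]
and
\[
|T_*|\le C\ve^2,\qquad \lim_{t\nearrow T_*}\|v_x(\cdot,t)\|_{L^\infty}=\infty,\qquad \sup_{t<T_*}\,[v(\cdot,t)]_{C^{7/9}(\RR)}\le C .
\]
Moreover, there is a point \(x_*\in\RR\) such that the following hold for every bounded open set \(\Omega\subset\RR\) and every \(\alpha\in(\frac79,1]\).
\begin{enumerate}
\item[(i)] If \(x_*\in\Omega\), then for all \(t\) close enough to \(T_*\),
\[
C^{-1}(T_*-t)^{-\frac{9\alpha-7}{2}}\le[v(\cdot,t)]_{C^\alpha(\Omega)}\le C(T_*-t)^{-\frac{9\alpha-7}{2}}.
\]
In particular, this seminorm tends to infinity as \(t\nearrow T_*\).
\item[(ii)] If \(x_*\notin\overline\Omega\), then \(\limsup_{t\nearrow T_*}[v(\cdot,t)]_{C^\alpha(\Omega)}<\infty\).
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:data}, and since \(\ve^2\le\ve^{11/6}\), Theorem~\ref{main} contains the main theorem of \cite{KKKS}.

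From now on, \(C\) and \(c\) denote positive constants depending only on \(A\), and \(\ve\) is small in terms of \(A\). We write \(f\lesssim g\) for \(f\le Cg\), \(f=O(g)\) for \(|f|\le Cg\), and \(f\sim g\) for \(cg\le f\le Cg\).

\subsection{Outline of the proof}

The forcing terms \(F\) and \(G\) are bounded uniformly in \(\ve\). Over a time of order \(\ve\), the system \eqref{ODE} therefore leaves \(V\) and \(w\) almost unchanged, and
\[
r=1+\tfrac14(t+\ve)v_0'(a)+O(\ve).
\]
This locates the blow-up time and confines the singularity to labels in \(I\). It cannot give the shape of the cusp, because the error dominates where \(r\) is close to zero.

To find that shape we use \eqref{mom}, which expresses \(v_{xx}\) through \(V\), \(r\) and the initial data. On \(I\), the function \((v_x^2-v^2)^{-1/2}(X,t)\) is comparable to \(\ve r\), and its derivative in \(a\) equals \(-m_0(a)\) times a positive factor of size \(\ve^2\). Since \(m_0\) has a simple zero \(a_*\in I\), integration leads to
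\[
r(a,t)\sim\frac{T_*-t}{\ve}+\frac{(a-a_*)^2}{\ell^2},\qquad a\in I.
\]
At the blow-up time, \(X_a=r^4\) and \(V_a=wr^3\) thus vanish at \(a_*\) to orders \(8\) and \(6\). The increments of \(X\) and \(V\) have orders \(9\) and \(7\), which explains the exponent \(\frac79\).

\medskip
\emph{Plan of the paper.} In Section~\ref{sec2} we state a pointwise estimate for the slope and deduce Theorem~\ref{main} from it. The estimate is proved in Section~\ref{sec3}. The appendix states the local theory and compares \eqref{data} with the hypotheses of \cite{KKKS}.

\section{Slope estimates and proof of the main theorem}\label{sec2}

\subsection{Pointwise bounds for the slope}

All assertions of Theorem~\ref{main} about the singularity come from the next proposition, which is proved in Section~\ref{sec3}.

\begin{proposition}\label{prop}
Assume \eqref{data}. Then \(|T_*|\lesssim\ve^2\), and there is a characteristic \(\xi(t)=X(a_*,t)\) such that, with
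\[
D(x,t):=(T_*-t)^{9/2}+|x-\xi(t)|,
\]
we have, for all \(t\in[-\ve,T_*)\),
\begin{subequations}
\begin{align}
|v_x(x,t)|&\lesssim\ve+D(x,t)^{-2/9} &&\text{for }x\in\RR, \label{upper}\\
-v_x(x,t)&\sim D(x,t)^{-2/9} &&\text{for }|x-\xi(t)|\le c\ell. \label{lower}
\end{align}
\end{subequations}
\end{proposition}

\subsection{Proof of Theorem~\ref{main}}

Write \(\theta:=T_*-t\), so that \(0<\theta\le2\ve\le1\).

\emph{Step 1: blow-up time and location.} Lemma~\ref{lem:local} gives existence and uniqueness, and Proposition~\ref{prop} gives the bound on \(T_*\). By \eqref{lower}, \(-v_x(\xi(t),t)\sim\theta^{-1}\to\infty\). Since \(|\dot\xi|\le A^2\) by \eqref{H1}, the limit \(x_*:=\lim_{t\nearrow T_*}\xi(t)\) exists.

\emph{Step 2: upper bounds.} We claim that
\begin{equation}\label{incr}
|v(x+h,t)-v(x,t)|\lesssim\min\{h^{7/9},\ h/\theta\},\qquad x\in\RR,\ h>0.
\end{equation}
For \(h\ge1\) this follows from \(|v|\le A\). For \(h\le1\) it follows by integrating \eqref{upper}. Indeed, \(D^{-2/9}\le\min\{|x-\xi|^{-2/9},\theta^{-1}\}\), and the integral of \(|x-\xi|^{-2/9}\) over any interval of length \(h\) is at most \(2\int_0^{h/2}z^{-2/9}\,dz\lesssim h^{7/9}\).

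For \(\alpha\in[\frac79,1]\) put \(\lambda:=\frac{9\alpha-7}{2}\in[0,1]\). The minimum in \eqref{incr} is at most \((h^{7/9})^{1-\lambda}(h/\theta)^\lambda=h^\alpha\theta^{-\lambda}\). Hence \([v(\cdot,t)]_{C^\alpha(\RR)}\lesssim\theta^{-\lambda}\). This gives both the \(C^{7/9}\) bound and the upper bound in (i).

\emph{Step 3: the lower bound.} Let \(x_*\in\Omega\) and \(h:=\theta^{9/2}\). For \(t\) close to \(T_*\), we have \(h\le c\ell\) and \([\xi(t),\xi(t)+h]\subset\Omega\). On this interval \(D\sim h\), so \eqref{lower} yields
\[
[v(\cdot,t)]_{C^\alpha(\Omega)}\ge\frac{v(\xi(t),t)-v(\xi(t)+h,t)}{h^\alpha}\gtrsim h^{7/9-\alpha}=\theta^{-\lambda}.
\]
This completes (i).

\emph{Step 4: regularity away from \(x_*\).} Let \(\delta:=\operatorname{dist}(x_*,\Omega)>0\), and take \(t\) so close to \(T_*\) that \(|\xi(t)-x_*|\le\delta/4\). Let \(x,x'\in\Omega\) be distinct. If \(|x-x'|\le\delta/2\), then \(D\ge\delta/4\) between \(x\) and \(x'\), so by \eqref{upper} their H\"older quotient is at most \(C(1+\delta^{-2/9})\delta^{1-\alpha}\). Otherwise it is at most \(2A(2/\delta)^\alpha\). This proves (ii). \qed

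\section{Proof of the slope estimates}\label{sec3}

We assume \eqref{data} throughout this section, and set \(T:=\min\{T_*,\ve\}\). Lemma~\ref{lem:ode} will show that \(T=T_*\).

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:force}
We have \(|F|+|G|\lesssim1\) on \(\RR\times[-\ve,T)\).
\end{lemma}

\begin{proof}
Let \(E(t):=\int v_x^4\,dx\). From \eqref{H1} and \(|v_x|^3\le v_x^2+v_x^4\) we get \(\int|v_x|^3\,dx\lesssim1+E\). Since \(|K|,|K'|\le\frac12\), it follows that
\[
|v|^3+|P|+|P_x|\lesssim1,\qquad |Q|+|Q_x|\lesssim1+E .
\]
It remains to bound \(E\). By \eqref{data-a} and \eqref{data-b},
\[
E(-\ve)\le A^4\int_{|x|\le1}|x|^{-8/9}\,dx+A^2\int_{|x|\ge1}(v_0')^2\,dx\lesssim1 .
\]
Multiplying \eqref{slope} by \(4v_x^3\) gives \((v_x^4)_t+(v^2v_x^4)_x=4v_x^3F\). Because \(K'\) is odd, \(\int v_x^3Q_x\,dx=\frac12\int v_x^3\,(K'*v_x^3)\,dx=0\). Therefore
\[
E'=4\int v_x^3(v^3-P)\,dx\lesssim1+E,
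\]
and Gr\"onwall's inequality gives \(E\lesssim1\) on \([-\ve,T)\).
\end{proof}

\begin{lemma}\label{lem:ode}
We have \(T=T_*\le C\ve^2\). For all \(a\in\RR\) and \(t\in[-\ve,T_*)\),
\begin{equation}\label{approx}
r\lesssim1,\qquad w=v_0'(a)+O(\ve),\qquad r=1+\tfrac14(t+\ve)v_0'(a)+O(\ve).
\end{equation}
Furthermore,
\begin{equation}\label{regions}
-w\sim\ve^{-1}\ \text{ and }\ -r_t\sim\ve^{-1}\quad\text{for }a\in I,\qquad\qquad r\sim1\quad\text{for }a\notin I.
\end{equation}
\end{lemma}

\begin{proof}
Fix \(a\) and let \(t<T\). By \eqref{ODE}, \eqref{H1}, \eqref{data-b} and Lemma~\ref{lem:force},
\[
(r+\ve|w|)(a,t)\le5+\frac C\ve\int_{-\ve}^t(r+\ve|w|)(a,t')\,dt' .
\]
As \(t+\ve\le2\ve\), Gr\"onwall's inequality gives \(r+\ve|w|\lesssim1\). Thus \(V_t\) and \(w_t\) are \(O(1)\), so \(V=v_0+O(\ve)\) and \(w=v_0'+O(\ve)\).

Next, \((v_0-\frac12)v_0'=O(1)\). For \(|a|\ge1\) both factors are bounded, while for \(|a|\le1\) they are \(O(|a|^{7/9})\) and \(O(|a|^{-2/9})\) by \eqref{data-a} and \eqref{data-b}. Using also \(|v_0'|\le4/\ve\), we obtain
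\begin{equation}\label{rt}
r_t=\tfrac12Vw=\tfrac12v_0v_0'+O(1)=\tfrac14v_0'+O(1).
\end{equation}
Integration in time completes the proof of \eqref{approx} for \(t<T\). In particular, \(0<r(0,t)=-t/\ve+O(\ve)\) for all \(t<T\). Hence \(T\le C\ve^2<\ve\), which forces \(T=T_*\).

For \(a\in I\), Taylor's formula and \eqref{data-c} give \(-4\le\ve v_0'(a)\le-4+Aa^2/(2\ell^2)\le-\frac72\). The bounds on \(w\) and \(r_t\) in \eqref{regions} now follow from \eqref{approx} and \eqref{rt}. For \(a\notin I\), we use \eqref{data-d} and \(t+\ve\le(1+C\ve)\ve\) in \eqref{approx} to get
\[
r\ge1-(1+C\ve)\big(1-\tfrac14A^{-3}\big)-C\ve\ge\tfrac18A^{-3}. \qedhere
\]
\end{proof}

\subsection{Quadratic nondegeneracy from the momentum}

\begin{lemma}\label{lem:key}
The function \(m_0\) has exactly one zero \(a_*\) in \(I\). It satisfies \(|a_*|\le\ell/(2A)\), and
\begin{equation}\label{quad}
r(a,t)\sim r(a_*,t)+\frac{(a-a_*)^2}{\ell^2},\qquad a\in I,\ t\in[-\ve,T_*).
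\end{equation}
\end{lemma}

\begin{proof}
We have \(m_0(0)=\frac12\), and \(-m_0'=v_0'''-v_0'\sim\ve^{-10}\) on \(I\) by \eqref{data-b} and \eqref{data-c}. So \(m_0\) has exactly one zero \(a_*\) in \(I\), with \(0<a_*\le C\ve^{10}\le\ell/(2A)\), and
\begin{equation}\label{m0}
\frac{-m_0(a)}{a-a_*}\sim\ve^{-10},\qquad a\in I\setminus\{a_*\}.
\end{equation}

On \(I\) we have \(-w\sim\ve^{-1}\) and \(Vr=O(1)\), so \(\sigma:=(w^2-V^2r^2)^{1/2}\) is well defined and \(\sigma\sim\ve^{-1}\). Set
\[
\rho:=(v_x^2-v^2)^{-1/2}(X,t)=\frac r\sigma\sim\ve r .
\]
Since \((v_x^2-v^2)_x=-2v_xm\), the chain rule and \eqref{mom} give the identity
\begin{equation}\label{identity}
\rho_a=\rho^3\,(v_xm)(X,t)\,X_a=\frac{r^3}{\sigma^3}\cdot\frac wr\cdot\frac{m_0}{r^6}\cdot r^4=\frac{w\,m_0}{\sigma^3}.
\end{equation}
The powers of \(r\) cancel, and \(-w/\sigma^3\sim\ve^2\). By \eqref{m0}, therefore, \(\rho_a/(a-a_*)\sim\ve^{-8}=\ve/\ell^2\). Integrating from \(a_*\) to \(a\), on either side of \(a_*\), we get
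\[
\rho(a,t)-\rho(a_*,t)\sim\ve\,\frac{(a-a_*)^2}{\ell^2}.
\]
Add \(\rho(a_*,t)>0\) to both sides and use \(\rho\sim\ve r\) to obtain \eqref{quad}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

Let \(\xi(t):=X(a_*,t)\), with \(a_*\) from Lemma~\ref{lem:key}. We again write \(\theta=T_*-t\); by Lemma~\ref{lem:ode}, \(\theta\le2\ve\).

\emph{Step 1: the blow-up time.} By \eqref{regions}, \(r(a_*,t)\) decreases in \(t\). Suppose that its limit as \(t\nearrow T_*\) were positive. Then \eqref{quad} and \eqref{regions} would bound \(r\) away from zero on \(\RR\times[-\ve,T_*)\), and \((vv_x)(X,t)=Vw/r\) would be bounded there. As \(T_*\) is finite, this contradicts Lemma~\ref{lem:local}. So the limit is zero, and integrating \(-r_t\sim\ve^{-1}\) over \([t,T_*)\) gives
\begin{equation}\label{center}
r(a_*,t)\sim\theta/\ve .
\end{equation}
By \eqref{approx} and \(v_0'\ge-4/\ve\), we also have \(r(a_*,t)\ge-t/\ve-C\ve\). Letting \(t\nearrow T_*\) yields \(T_*\ge-C\ve^2\). Together with Lemma~\ref{lem:ode}, this proves \(|T_*|\lesssim\ve^2\).

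\emph{Step 2: labels in \(I\).} Let \(x=X(a,t)\) with \(a\in I\), and put
\[
s(a):=(\theta/\ve)^{1/2}+|a-a_*|/\ell .
\]
By \eqref{quad} and \eqref{center}, \(r\sim s^2\) on \(I\). Since \(X_a=r^4\) and \(\ell\,s(a_*)^9=\theta^{9/2}\),
\begin{equation}\label{dist}
|x-\xi(t)|\sim\Big|\int_{a_*}^as(b)^8\,db\Big|=\frac{\ell\,s(a)^9-\theta^{9/2}}{9}.
\end{equation}
Hence \(D(x,t)\sim\ell\,s(a)^9=(\ve s(a)^2)^{9/2}\), and
\[
-v_x(x,t)=\frac{-w}{r}\sim\frac1{\ve s(a)^2}\sim D(x,t)^{-2/9}.
\]
If \(a\) is an endpoint of \(I\), then \(|a-a_*|\ge\ell/(2A)\), and \eqref{dist} with \(s(b)\ge|b-a_*|/\ell\) gives \(|x-\xi(t)|\gtrsim\ell\). So \(X(I,t)\) contains \([\xi(t)-c\ell,\xi(t)+c\ell]\). This proves \eqref{lower}, as well as \eqref{upper} on \(X(I,t)\).

\emph{Step 3: labels outside \(I\).} Let \(x=X(a,t)\) with \(|a|>\ell/A\). Since \(r\lesssim1\) everywhere, \(|x-\xi(t)|\lesssim|a-a_*|\le2|a|\). Also \(\theta^{9/2}\lesssim\ell\lesssim|a|\). Thus \(D(x,t)\lesssim|a|\), and \eqref{regions}, \eqref{approx} and \eqref{data-b} give
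\[
|v_x(x,t)|=\frac{|w|}{r}\lesssim\ve+|a|^{-2/9}\lesssim\ve+D(x,t)^{-2/9}.
\]
This completes the proof of \eqref{upper}. \qed

\section{Appendix}

\subsection{Local theory}

We use local well-posedness \cite[Theorem~1]{HH} (see also \cite{WY}) and the blow-up criterion of \cite[Theorem~2.1]{JN} in the following form. The same two results are quoted in \cite{KKKS}.

\begin{lemma}\label{lem:local}
For every \(v_0\in H^5(\RR)\), the problem \eqref{Nov} has a unique maximal solution
\[
v\in C([-\ve,T_*);H^5(\RR))\cap C^1([-\ve,T_*);H^4(\RR)),\qquad -\ve<T_*\le\infty .
\]
If \(T_*<\infty\), then \(vv_x\) is not bounded below on \(\RR\times[-\ve,T_*)\).
\end{lemma}

\subsection{Admissible initial data}

The hypotheses of \cite[Section~1.3]{KKKS} are stated for \(u_0=v_0-\frac12\). In terms of \(v_0\in H^5(\RR)\), they include
\begin{equation}\label{K1}
\begin{gathered}
\|v_0\|_{H^1}^2\le\tfrac{81}{128},\qquad v_0(0)=\tfrac12,\qquad v_0'(0)=-4\ve^{-1},\qquad \|v_0'\|_{L^\infty}\le4\ve^{-1},\\
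v_0'''(0)=2^{25}\ve^{-10},\qquad \|\partial_x^4v_0\|_{L^\infty}\le C_3\ve^{-29/2},
\end{gathered}
\end{equation}
where \(C_3\) is a fixed constant (taken there to be \(2^{39}\)), and
\begin{equation}\label{K2}
|\ve v_0'(\ell y)-\UU'(y)|\le\min\left\{\frac{Ny^2}{4(1+y^2)},\ \frac{5}{8(1+|y|^{2/9})}\right\},\qquad y\in\RR,
\end{equation}
where \(0<N<\frac12\). The remaining hypotheses are not needed here. The profile \(\UU\) is defined in \cite[Section~2]{KKKS} by a first-order differential equation, which can be written as
\begin{equation}\label{profile}
\UU(0)=0,\qquad \UU'=-z,\quad\text{where }z\in(0,4]\text{ solves }\ 4-z=2^8z^9\big(\UU+\tfrac92y\big)^2 .
\end{equation}
Here \(z\) is uniquely determined, because \((4-z)/z^9\) decreases from \(\infty\) to \(0\) on \((0,4]\). We use nothing about \(\UU\) beyond this definition.

\begin{lemma}\label{lem:data}
Conditions \eqref{K1} and \eqref{K2} imply \eqref{data} with \(A=\max\{2^{26},C_3\}\).
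\end{lemma}

\begin{proof}
Condition \eqref{data-a} is contained in \eqref{K1}. On \(I\) we have \(|\ve^{10}v_0'''-2^{25}|\le C_3/A\le1\), which gives \eqref{data-c}.

By \eqref{profile}, \(|\UU(y)|\le4|y|\). Hence \(|\UU+\frac92y|\ge\frac12|y|\), and so \(4-z\ge64z^9y^2\). This implies
\[
z\le|y|^{-2/9}\qquad\text{and}\qquad 4-z\ge\min\{1,y^2\};
\]
for the second bound, treat \(z\le1\) and \(z\ge1\) separately. Combining these bounds with \eqref{K2}, we obtain
\[
\ve|v_0'(\ell y)|\le2|y|^{-2/9},\qquad \ve v_0'(\ell y)\ge-4+\tfrac78\min\{1,y^2\}.
\]
Since \(\ell^{2/9}=\ve\), the first inequality says that \(|v_0'(x)|\le2|x|^{-2/9}\), which with \eqref{K1} gives \eqref{data-b}. The second gives \eqref{data-d}, because \(\frac78A^{-2}\ge A^{-3}\).
\end{proof}

\begin{remark}
Data satisfying \eqref{data} can be written down without any profile. Fix \(\chi\in C_c^\infty(\RR)\) with \(\chi=1\) on \([-1,1]\), and let
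\[
v_0(x)=\chi(x)\Big(\frac12-4\int_0^x(\ell^2+b^2)^{-1/9}\,db\Big).
\]
Then \(\ve v_0'(\ell y)=-4(1+y^2)^{-1/9}\) for \(|\ell y|\le1\), while \(v_0\) and \(v_0'\) are bounded uniformly in \(\ve\) on the rest of the support of \(\chi\). Hence \eqref{data} holds for a fixed large \(A\) and all small \(\ve\).
\end{remark}

\end{document}
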